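# Precision and Dynamic Range of Atom Interferometers from Explicit Pulse Sequences to a Sharp Limit

Claude

*Autonomous unpublished manuscript*

Rotation washes out the fringes of a thermal cloud in an atom interferometer. In the usual three-pulse sensor, doubling the range of tolerated rotation rates halves the scale factor. This article determines how much of that trade-off is unavoidable in ideal two-path interferometers with rigidly mounted beams and no rotation compensation. For gyroscopes, it derives an upper limit on the scale factor and constructs sequences that reach it asymptotically, including the numerical constant. Temperature enters the limit only through a logarithm. It also gives an explicit family of gyroscopes that tolerates any prescribed range about every axis while keeping at least π/4 of the scale factor of a three-pulse device of equal length and duration. For accelerometers, no sequence improves on the three-pulse trade-off by more than a factor of four. All results are analytical.

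## 1. Introduction to the Trade-Off Between Precision and Dynamic Range

A navigation sensor must resolve small signals while its vehicle turns quickly. In their survey of quantum sensors, Oh et al. [1] identify the conflict between these demands as a recurring obstacle for atom interferometers. Their treatment is largely qualitative, and their remedies include shorter interrogation, colder atoms, gimbals, and classical co-sensors. This article gives a quantitative law for the part of the conflict caused by rotational washout.

Active compensation is one established approach. A tip-tilt mirror driven by fiber gyroscopes has preserved contrast up to 0.25 rad/s in a 20 ms interferometer at 4 µK [2]. Feedback on the Raman detunings of thermal-beam sensors has been demonstrated at 1°/s [3, 4]. Simulations in [3] extend this to about 50 rad/s for rotation about the sensitive axis, leaving cross-axis effects open.

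Passive approaches use several loops. Suitable timing cancels low-order couplings to the initial state of the atoms [5–8], but the designs that cancel higher orders typically discard the leading rotation signal too. The closest earlier gyroscope is that of Schubert et al. [9], where relaunches make equal loops add their Sagnac areas. Guided devices achieve this by moving the guide back and forth [10]. Equal loops generally leave dephasing at second order in the rotation rate.

Fig. 1 compares these passive designs with the present results. To my knowledge, the optimum over all sequences has not been determined before. Section 2 sets out the model, Section 3 treats gyroscopes, and Section 4 treats accelerometers.

| Sensor | Architecture | Scale factor × range | Section |
|---|---|---|---|
| Gyroscope | Three pulses | $U/\sigma_v$ | 3.1 |
| | Even number of equal loops | $(U/\sigma_v)\sqrt{4k\sigma_vT/3}$ | 3.1 |
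| | Best possible (asymptotic) | $(4mV^2T/\hbar)(W/\nu)$ | 3.2, 3.3 |
| Accelerometer | Three pulses | $1/(2\sigma_v)$ | 4 |
| | Any sequence | $\le 2/\sigma_v$ | 4 |

Fig. 1. Trade-offs for range $W$, duration $2T$, atomic mass $m$, velocity spread $\sigma_v$, wave number $k$, forward speed $U$, and rms arm speed $V$. The frequency $\nu$ is defined in Eq. (6). Entries for three pulses and equal loops assume $WT\ll1$.

## 2. The Physical Principles of Atom Interferometry on a Rotating Platform

A *sequence* gives the two arms instantaneous, lossless kicks $\hbar\mathbf k_j^{(1)}$ and $\hbar\mathbf k_j^{(2)}$ at finitely many times $t_j\in[-T,T]$. The wave vectors are arbitrary, but are fixed in advance in sensor axes. Write $\mathbf q_j$ for their difference and $\mathbf p_j$ for their mean. Without rotation, the arm separation is

$$\mathbf D(t)=\frac{\hbar}{m}\sum_{t_j<t}\mathbf q_j(t-t_j).$$

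All sequences are *closed*, meaning $\sum\mathbf q_j=\sum t_j\mathbf q_j=0$. Only total output populations are detected. Gravity gradients and interactions are neglected.

The cloud starts in a Gaussian state with uncorrelated spreads $\sigma_r$ and $\sigma_v$ per axis. Put $b=\sigma_r/(\sigma_vT)$. In inertial axes, the position of an unkicked atom relative to the sensor is

$$\mathbf r(t)=\hat{\mathbf r}+(t+T)\hat{\mathbf v}+\mathbf d(t),$$

where $\mathbf d$ is the path of the cloud center. Let $R(t)$ be the attitude of the sensor, with $R(-T)=1$ and $R_j=R(t_j)$.

A kick is the operator $\exp[iR_j\mathbf k_j\cdot\mathbf r(t_j)]$, and $[r_\alpha(t),r_\beta(s)]=i\hbar\delta_{\alpha\beta}(s-t)/m$. The Baker–Campbell–Hausdorff formula therefore terminates. Up to fixed laser phases, the overlap operator of the arms is $\exp(i\Phi+i\mathbf K\cdot\hat{\mathbf r}+i\mathbf L\cdot\hat{\mathbf v})$, where

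$$\mathbf K=\sum_jR_j\mathbf q_j,\qquad \mathbf L=\sum_j(t_j+T)R_j\mathbf q_j,$$

$$\Phi=\sum_jR_j\mathbf q_j\cdot\Big[\mathbf d(t_j)+\frac{\hbar}{m}\sum_{l<j}(t_j-t_l)R_l\mathbf p_l\Big].\tag{1}$$

Averaging over the cloud gives the contrast

$$C=\exp\big[-\tfrac12(\sigma_r^2|\mathbf K|^2+\sigma_v^2|\mathbf L|^2)\big].\tag{2}$$

These are the standard midpoint and overlap formulas [11, 12]. They hold to all orders in rotation.

A sequence has *range* $W$ if $C\ge e^{-1/2}$ for every constant angular velocity of magnitude at most $W$, about any axis. This concerns the survival of the fringes. Identifying the fringe number is a separate task.

**Spectral form.** Define $\mathbf Q(\omega)=\sum_j\mathbf q_je^{i\omega(t_j+T)}$. Integration by parts gives

$$\mathbf Q(\omega)=-\frac{im\omega}{\hbar}e^{i\omega T}\,\mathbf f(\omega),\qquad \mathbf f(\omega)=\int\dot{\mathbf D}\,e^{i\omega t}dt.$$

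For rotation at rate $\Omega$ about an axis $\mathbf n$, write $R=\mathbf{nn}^{\mathsf T}+e^{i\Omega(t+T)}\Pi_{\mathbf n}+e^{-i\Omega(t+T)}\Pi_{-\mathbf n}$. Here $\Pi_{\pm\mathbf n}$ are complex-conjugate projectors onto the two circular polarizations. Closure removes the first term from $\mathbf K$ and $\mathbf L$, so

$$|\mathbf K|^2=2|\Pi_{\mathbf n}\mathbf Q(\Omega)|^2,\qquad |\mathbf L|^2=2|\Pi_{\mathbf n}\mathbf Q'(\Omega)|^2.\tag{3}$$

**Scale factor.** Let $\mathbf w(t)$ be the velocity of the midpoint of the arms at zero rotation, including launch and free fall. With the specific force held fixed in sensor axes, a small rotation adds the acceleration $-2\boldsymbol\Omega\times\mathbf w$ to the midpoint path in Eq. (1). Two integrations by parts give the *scale factor* about $\hat{\mathbf y}$,

$$S=\Phi'(0)=\frac{2m}{\hbar}\,\hat{\mathbf y}\cdot\int\mathbf D\times\mathbf w\,dt.\tag{4}$$

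With $N$ atoms, the shot-noise uncertainty per measurement is $1/(CS\sqrt N)$. At high contrast, precision is therefore set by $S$.

The constructions below are *planar*: $\mathbf D=D\hat{\mathbf z}$, $\mathbf w=w\hat{\mathbf x}$, and $\mathbf d=0$, with any launch counted as a kick. For rotation about $\hat{\mathbf y}$, Eq. (1) then gives the exact slope

$$\Phi'(\Omega)=\frac m\hbar\iint_{s<t}\ddot D(t)\,\dot w(s)\,(t-s)^2\cos[\Omega(t-s)]\,ds\,dt.\tag{5}$$

## 3. Atomic Gyroscopes

Faster atoms enclose more area, so a comparison between gyroscopes needs a speed budget. Require the rms speed, averaged over both arms and over time, to be at most $V$. With $\|\cdot\|$ the $L^2$ norm on $[-T,T]$, this means

$$\|\mathbf w\|^2+\tfrac14\|\dot{\mathbf D}\|^2\le 2TV^2.$$

Let $S_*$ be the supremum of $S$ over all such sequences with range $W$.

Let $\Lambda=mV\sigma_vT/\hbar>1$, which is the distance $VT$ in units of the thermal coherence length. Define $\nu>W$ by

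$$T\,G(\nu)=\ln\Lambda,\qquad G(\nu)=\int_W^\nu\sqrt{\frac{\nu^2-s^2}{s^2-W^2}}\,ds=\nu(\mathcal K-\mathcal E).\tag{6}$$

Here $\mathcal K$ and $\mathcal E$ are complete elliptic integrals of modulus $\sqrt{1-W^2/\nu^2}$.

**Main result.** *Let $\nu T\to\infty$, with $b$ bounded and $\Lambda\ge(WT)^3$. Then*

$$S_*=(1+o(1))\,\frac{4mV^2T}{\hbar\,\nu}.\tag{7}$$

*This value is reached by sequences whose contrast tends to one throughout the range, and whose slope $\Phi'(\Omega)$ is at least $(1-o(1))S_*$ for all $|\Omega|\le W$.*

There are two regimes:

- When $WT\ll\ln\Lambda$, Eq. (6) becomes $\nu T\ln[4\nu/(eW)]\approx\ln\Lambda$. Widening the range costs only a logarithm.
- When $WT\gg\ln\Lambda$, one has $\nu\approx W$ and $S_*W\approx4mV^2T/\hbar$. An inverse trade-off returns, but it is independent of temperature.

The proofs use a few properties of $G$. Differentiation gives

$$G'(\nu)=\int_W^\nu\frac{\nu\,ds}{\sqrt{(\nu^2-s^2)(s^2-W^2)}}=\mathcal K\ \ge\ \max\Big(\frac\pi2,\ \ln\frac\nu W\Big).\tag{8}$$

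Since $\mathcal K$ increases with $\nu$, the function $G$ is convex. Also $G(W)=0$, so $G(\nu)\le\nu G'(\nu)$ and $\nu T\le WT+\ln\Lambda$.

Section 3.1 gives a simple design with finite bounds. Sections 3.2 and 3.3 prove the main result.

### 3.1. Tapered Multi-Loop Gyroscopes

Contrast depends only on the differential kicks, whereas the signal also depends on the common kicks. The two can be designed separately.

For $n\ge2$, apply two symmetric beam splitters and $n-1$ mirrors with

$$t_j=-T\cos\frac{j\pi}{n},\qquad \mathbf q_j=kc_j\hat{\mathbf z},\qquad j=0,\dots,n.$$

Here $c_0=1$, $c_n=(-1)^n$, and $c_j=2(-1)^j$ otherwise. Launch the atoms at speed $U$ along $\hat{\mathbf x}$, and reverse this velocity by a common kick whenever the arms cross. Thus $w=U\,\mathrm{sgn}\,D$.

The pulse times are those of Uhrig's spin-decoupling sequence [13]. The cases $n=2$ and $n=3$ give the usual three- and four-pulse timings. Common kicks at crossings appear in [8, 9]. Combining these ingredients preserves the rotation signal at every order of cancellation.

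**Contrast.** The sum $\sum_jc_j\cos(lj\pi/n)$ vanishes for $0\le l<n$ and equals $2n$ for $l=n$. Hence the functional $g\mapsto\sum c_jg(t_j)$ annihilates polynomials of degree below $n$, and the sequence is closed.

Evaluating this functional on the Chebyshev polynomial of degree $n$ shows that it is $\pm4n(T/2)^n$ times the divided difference on the nodes. The Hermite–Genocchi formula then gives

$$\Big|\sum_jc_jg(t_j)\Big|\le\frac{4(T/2)^n}{(n-1)!}\,\big\langle|g^{(n)}(t)|\big\rangle.\tag{9}$$

The average is over uniformly distributed convex combinations $t$ of the nodes, so $\langle t\rangle=0$.

Let $\mathbf e(t)=R(t)\hat{\mathbf z}$, and suppose $|\mathbf e^{(l)}|\le W^l$ for $l=n-1,n$. This covers every constant rotation up to rate $W$, as well as sufficiently smooth maneuvers. Apply Eq. (9) to $\mathbf e$ and to $(t+T)\mathbf e$. With $\gamma=WT$, Eq. (2) gives $C\ge e^{-\eta^2/2}$, where

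$$\eta=2k\sigma_vT\,\frac{(\gamma/2)^{n-1}}{(n-1)!}\sqrt{(n+\gamma)^2+b^2\gamma^2}.\tag{10}$$

For any temperature and range, $\eta\to0$ as $n\to\infty$. For constant rotation perpendicular to $\hat{\mathbf z}$, the leading term in $\gamma$ is exact.

**Signal.** Put $\theta=\pi/(2n)$ and $T_j=T\tan\theta\sin2j\theta$. Since $t_{j+1}-t_j=T_j+T_{j+1}$, the graph of $D$ consists of $n-1$ triangles of alternating sign, with half-widths $T_j$ and heights $\hbar kT_j/m$. Equation (4) gives

$$S_n=2kU\sum_jT_j^2=kUT^2\,n\tan^2\theta.\tag{11}$$

After $J$ loops, the midpoint is at

$$x=\frac{UT\tan\theta}{\cos\theta}\big[\sin\theta+(-1)^{J-1}\sin(2J+1)\theta\big].$$

These points alternate about a fixed center, with amplitudes that rise and then fall. The length occupied is therefore that of the longest loop, $\ell\le2UT\tan\theta$. Consequently

$$S_n\ge k\ell T\,\frac n2\tan\theta\ge\frac\pi4\,k\ell T.\tag{12}$$

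A three-pulse gyroscope has $S=k\ell T$. At fixed length and duration, any range thus costs less than 22% of the scale factor. The price is more pulses and a speed that grows in proportion to $n$.

**Comparison.** For $n=2$, Eqs. (10) and (11) give $SW=U/\sigma_v$. For an even number $N_L$ of equal loops, $\int D\,dt=0$ and $|\int tD\,dt|=\hbar kT^3/(mN_L^2)$. Hence $|\mathbf L|\approx3kT\gamma^2/N_L^2$ for $\gamma\ll1$, while $S=2kUT^2/N_L$. The product $SW$ is the one in Fig. 1, and adding equal loops does not improve it in this regime.

Fig. 2 evaluates the tapered design for $^{87}$Rb at the duration and temperature of [2].

| $n$ | Range guaranteed by Eq. (10), rad/s | $S/S_2$ at equal length | $S/S_2$ at equal $U$ | Gain in $SW$ at equal $U$ |
|---|---|---|---|---|
| 2 (three pulses) | 0.0158 | 1 | 1 | 1 |
| 3 (two equal loops) | 2.04 | 1 | 0.500 | 64 |
| 4 | 12 | 0.83 | 0.343 | 260 |
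| 6 | 61 | 0.80 | 0.215 | 830 |

Fig. 2. Ideal performance for $2T=20$ ms, $k=1.61\times10^7$ m$^{-1}$, $\sigma_v=19.6$ mm/s, and $\sigma_r=0.5$ mm. Here $k\sigma_vT\approx3150$ and $b\approx2.56$.

For reference, the range quoted in [1] for the GG1320AN ring laser gyroscope is 2.5 Hz, or about 16 rad/s.

The $n=6$ design also stays responsive across its range. Expanding Eq. (5) gives

$$\Phi'=k\sum_{p\ge0}\frac{(-\Omega^2)^p}{(2p)!}\sum_jc_jg_p(t_j),\qquad g_p(t)=\int_{s<t}\dot w(s)(t-s)^{2p+2}ds.$$

The term $p=0$ is $S_6=0.431\,kUT^2$. The reversals occur at $\pm(\sqrt3-1)T$ and $\pm(2-\sqrt3)T$. With $Z(s)=\sum_{t_j>sT}c_j(t_j/T-s)^4$, symmetry gives

$$\sum_jc_jg_1(t_j)=4UT^4\big[Z(\sqrt3-1)-Z(2-\sqrt3)\big]=4UT^4(0.00451-0.03709).$$

The term $p=1$ is therefore $0.151\gamma^2S_6$. By Eq. (9), the remaining terms total at most

$$\frac{kUT^2}{1920}\sum_{p\ge2}\frac{(2p+2)(2p+1)\,2^{2p-4}}{(2p-4)!}\,\gamma^{2p}<0.014\,S_6\qquad(\gamma\le0.61).$$

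Thus $0.98\,S_6\le\Phi'\le1.08\,S_6$ up to 61 rad/s.

### 3.2. The Upper Limit on the Scale Factor

Consider any sequence with range $W$. The argument shows that its arm separation has almost no spectral weight below $\nu$, which limits the enclosed area.

**Inside the range.** Sum Eq. (3) over the six axes $\pm\hat{\mathbf x},\pm\hat{\mathbf y},\pm\hat{\mathbf z}$. The projectors add to twice the identity, so $4|\mathbf Q'|^2\le6/\sigma_v^2$ on $[-W,W]$. Integrating from $\mathbf Q(0)=0$ gives

$$|\mathbf f(\omega)|\le\frac{2\hbar}{m\sigma_v}\le\frac{4VT}{\Lambda}\qquad(|\omega|\le W).$$

The speed budget gives $\int|\dot{\mathbf D}|\,dt\le4VT$. Hence $|\mathbf f(z)|\le4VTe^{T|\mathrm{Im}\,z|}$ for complex $z$.

**Beyond the range.** In the upper half-plane, define

$$H(z)=\mathrm{Im}\int_0^z\sqrt{\frac{\zeta^2-\nu^2}{\zeta^2-W^2}}\,d\zeta,$$

with the root tending to 1 at infinity. Extend it by $H(\bar z)=H(z)$. Then:

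- $H=0$ on $[-W,W]$.
- $H=G(\nu)$ on the real rays $|\omega|\ge\nu$.
- $H=|\mathrm{Im}\,z|+O(1)$ at infinity.
- $H$ is harmonic off that interval and those rays. Across the gaps $W<|\omega|<\nu$, this follows by reflection, because the root is imaginary there.

The function $\ln(|\mathbf f|/4VT)-TH+\ln\Lambda$ is subharmonic and bounded above on this slit plane. By Eq. (6), it is nonpositive on the slits. The extended maximum principle [14] allows one exceptional boundary point, here infinity, so the function is nonpositive everywhere.

Fix $0<\delta<1$. For $W\le|\omega|\le(1-\delta)\nu$,

$$\ln\Lambda-TH(\omega)=T\int_{|\omega|}^\nu\sqrt{\frac{\nu^2-s^2}{s^2-W^2}}\,ds\ge T\int_{(1-\delta)\nu}^\nu\sqrt{1-\frac s\nu}\,ds=\tfrac23\delta^{3/2}\nu T.$$

Therefore $|\mathbf f|\le4VT\varepsilon$ throughout $|\omega|\le(1-\delta)\nu$, where

$$\varepsilon=\max\big(\Lambda^{-1},\ e^{-2\delta^{3/2}\nu T/3}\big).$$

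**Area.** Closure gives $\mathbf f(0)=0$, so also $|\mathbf f|\le4VT^2|\omega|$. Split Parseval's identity $\|\mathbf D\|^2=\int|\mathbf f|^2d\omega/(2\pi\omega^2)$ at $|\omega|=(1-\delta)\nu$. Since $\int\min(\omega^2T^2,\varepsilon^2)\,\omega^{-2}d\omega=4\varepsilon T$,

$$\|\mathbf D\|^2\le\frac{\|\dot{\mathbf D}\|^2}{(1-\delta)^2\nu^2}+\frac{32}{\pi}\varepsilon V^2T^3.$$

Equation (4) gives $S\le(2m/\hbar)\|\mathbf D\|\|\mathbf w\|$. The budget gives $\|\dot{\mathbf D}\|\|\mathbf w\|\le2TV^2$ and $\|\mathbf w\|^2\le2TV^2$. Together these yield

$$S_*\le\frac{4mV^2T}{\hbar\nu}\left[\frac1{1-\delta}+4\nu T\sqrt{\varepsilon/\pi}\right].\tag{13}$$

This bound holds at finite parameter values. Under the hypotheses of the main result, $\nu T\le\Lambda^{1/3}+\ln\Lambda$, so $(\nu T)^2\varepsilon\to0$. Letting $\delta\to0$ afterward proves the upper half of Eq. (7).

### 3.3. Gyroscopes That Reach the Limit

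The optimal arms orbit in opposite senses at a frequency just above $\nu$, with an envelope that suppresses their spectrum on $[-W,W]$. Related spectral shaping makes trapped-ion gates tolerate frequency drift [15].

Choose units with $T=1$. Fix $0<\delta<1/4$, put $\tau=1-\delta$, and take $\nu$ large. Constants implied by $O(\cdot)$ depend only on $\delta$ and the bound on $b$.

**Choice of spectrum.** The construction uses the following facts about prolate spheroidal functions [16]. For $c>0$, the operator

$$\mathcal L=-\partial_\xi(1-\xi^2)\partial_\xi+c^2\xi^2$$

has a complete orthogonal system of real eigenfunctions $\psi_j$ on $[-1,1]$, with eigenvalues $\chi_j$. Each has parity $(-1)^j$, is nonzero at $\xi=1$, and is proportional to $\int_{-1}^1e^{ic\xi s}\psi_j(s)\,ds$. It therefore extends to an entire solution of the same differential equation.

Set $c=\tau W$ and $A=\tau(1+\frac72\delta)\nu\ge c$. For a fixed smooth bump $g$, the function $\phi=e^{iA\xi}g(A^{1/3}\xi)$ satisfies $\|(\mathcal L-A^2)\phi\|=O(A^{4/3})\|\phi\|$. Some eigenvalue thus obeys $\sqrt{\chi_j}=A+O(A^{1/3})$, and

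$$\mu=\sqrt{\chi_j}/\tau\in[(1+3\delta)\nu,\ (1+4\delta)\nu].$$

Let $u(\omega)$ be the multiple of $\psi_j(\omega/W)$ with $u(W)>0$ and $\sup_{\mathbb R}|u|=1$. It has exponential type at most $\tau$. Hence $|u(z)|\le e^{\tau|\mathrm{Im}\,z|}$, and Bernstein's inequality gives $|u'|\le\tau$ on the real line [17]. Its equation is

$$(Pu')'=\tau^2Mu,\qquad P=\omega^2-W^2,\quad M=\mu^2-\omega^2.\tag{14}$$

**Location of the peak.** Consider the Sonin function

$$E=u^2-\frac{Pu'^2}{\tau^2M},\qquad E'=\frac{2\omega(M-P)\,u'^2}{\tau^2M^2}.$$

On $[0,W]$, it increases and dominates $u^2$, so $|u|\le u(W)$. Integrating Eq. (14) from $\omega$ to $W$ then gives $|u'|\le\mu^2u(W)/W$ on this interval.

On $(W,\mu]$, the identity $Pu'=\tau^2\int_W^\omega Mu$ shows that $u$ and $u'$ are positive.

On $[(1+\delta)\mu,(1+2\delta)\mu]$, one has $P\le4\mu^2$ and $-M\ge2\delta\mu^2$. Sturm comparison places a zero of $u$ there once $\delta\mu>\pi\sqrt{2/\delta}/\tau$. The first critical point beyond $W$ therefore satisfies

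$$\mu<\omega_0\le(1+2\delta)\mu.$$

Beyond $\mu$, the function $E$ decreases and dominates $u^2$. Thus $\omega_0$ is a global maximum, and $u(\omega_0)=1$.

**Suppression inside the range.** On $(W,\mu)$, put $Y=u+u'\sqrt{P/M}/\tau$. Equation (14) gives

$$Y'=\tau\sqrt{M/P}\,Y-(Y-u)\Big(\frac\omega P-\frac\omega M\Big)\ge\Big(\tau\sqrt{M/P}-\frac\omega P\Big)Y.$$

Equivalently, $[\ln(Y\sqrt P)]'\ge\tau\sqrt{M/P}$.

Integrate from the point where $\sqrt P=W/\mu$ to the point where $M=1$. Each omitted end contributes at most 1 to $G(\mu)$. At the first point $Y\sqrt P\ge u(W)W/\mu$, and at the second $Y\sqrt P\le(1+\mu)\mu$. Therefore

$$u(W)=O(\nu^2)\,\frac\nu W\,e^{-\tau G(\mu)}.$$

Convexity, $G\le\nu G'$, and Eq. (8) give

$$\tau G(\mu)\ge(1-\delta)\big[G(\nu)+3\delta\nu G'(\nu)\big]\ge G(\nu)+\delta\nu G'(\nu)\ge\ln\Lambda+\frac{\delta\nu}2\Big(1+\ln\frac\nu W\Big).$$

For $\delta\nu\ge2$, it follows that

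$$u(W)=O(\nu^2e^{-\delta\nu/2})/\Lambda.\tag{15}$$

**The trajectories.** Define

$$h(\omega)=\Big[\frac{\sin(\delta\omega/4)}{\delta\omega/4}\Big]^4,\qquad F(\omega)=u(\omega)\big[h(\omega-\omega_0)+h(\omega+\omega_0)\big].$$

Choose the planar motion with

$$\int De^{i\omega t}dt=\alpha\,i^jF(\omega),\qquad w=\frac{\omega_0}2D,$$

where $\alpha>0$ saturates the speed budget. Parity makes $D$ real. The function $F$ has type at most 1 and decays as $\omega^{-4}$. By the Paley–Wiener theorem [17], $D$ is twice continuously differentiable and supported in $[-1,1]$, so the motion is closed.

Since $F(\omega_0)\ge1$ and $|F'|\le2$, the integral $\int F^2$ is bounded below by a positive constant. Also $\int(|\omega|-\omega_0)^2F^2=O(1)$. Hence $\|\dot D\|=(\omega_0+O(1))\|D\|$. The budget then gives $\|D\|^2=(1+o(1))4V^2/\omega_0^2$ and $\alpha=O(V/\nu)$. By Eq. (4),

$$S=\frac{m\omega_0}{\hbar}\|D\|^2\ge\frac{(1-o(1))\,4mV^2}{\hbar\nu(1+2\delta)(1+4\delta)}.\tag{16}$$

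**Contrast.** Here $\mathbf Q=-(m\alpha/\hbar)\,i^j\omega^2e^{i\omega}F\,\hat{\mathbf z}$. The bounds on $u$ and $u'$, together with Eq. (15), give

$$\sigma_r|\mathbf Q|+\sigma_v|\mathbf Q'|=O(\nu^4e^{-\delta\nu/2})\qquad(|\omega|\le W).$$

By Eqs. (2) and (3), $C\to1$ uniformly over all axes and rates in the range.

**Slope.** Insert $w=\omega_0D/2$ into Eq. (5), Fourier transform, and use $\int_0^\infty s^2e^{-i(\omega-\Omega)s}ds=2i/(\omega-\Omega)^3$ for $\mathrm{Im}\,\Omega>0$. Continuing to real $|\Omega|\le W$ gives

$$\Phi'(\Omega)=\frac{m\omega_0\alpha^2}{2\pi\hbar}\,\mathrm{Re}\int_\Gamma\frac{\omega^3F(\omega)^2}{(\omega-\Omega)^3}\,d\omega.$$

The contour $\Gamma$ follows the real axis, with a rectangular detour to $\mathrm{Im}\,\omega=-1$ between $\pm(W+1)$.

Because $\omega_0-W\ge3\delta\nu$, one has $F=O(\nu^{-4})$ on the detour and on the segment it replaces. The detour therefore contributes $O(\nu^{-4})$. On the rest of the contour, pair $\omega$ with $-\omega$ and use

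$$(1-\Omega/\omega)^{-3}+(1+\Omega/\omega)^{-3}\ge2.$$

The real part of the integral is at least $\int_{\mathbb R}F^2-O(\nu^{-4})$. Thus $\Phi'(\Omega)\ge(1-o(1))S$ throughout the range.

**Finitely many kicks.** Replace $\dot D$ and $w$ by their averages over short intervals. This preserves closure and cannot increase the rms speed. As the intervals shrink, $\mathbf Q$ and $\mathbf Q'$ converge uniformly on $[-W,W]$. So does $\Phi'$, because two integrations by parts turn Eq. (5) into a bounded bilinear form in $\dot D$ and $w$.

Letting $\delta\to0$ in Eq. (16) and restoring $T$ completes the proof of the main result.

## 4. Accelerometers

A gyroscope can reject the slowly varying Coriolis force on thermal motion because its signal comes from motion that the designer modulates. An accelerometer must respond to a steady force, so it lacks this freedom.

**Result.** *Let a sequence with range $W$ rotate at rate $W$. Its scale factor $S_a$ for any acceleration fixed in sensor axes and perpendicular to the rotation axis satisfies*

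$$|S_a|\,W\le2/\sigma_v.\tag{17}$$

To see this, let the sensor accelerate at $R(t)\mathbf a$, with $\mathbf a\perp\mathbf n$. This adds

$$\big[R(t)\mathbf a-\mathbf a-(t+T)\,\Omega\,\mathbf n\times\mathbf a\big]/\Omega^2$$

to $\mathbf d(t)$. Since $\sum\mathbf q_j=0$, the phase in Eq. (1) changes by exactly

$$-\frac{\mathbf K\cdot\mathbf a}{\Omega^2}-\frac{\mathbf L\cdot(\mathbf n\times\mathbf a)}{\Omega}.$$

Within the range, $|\mathbf L|\le1/\sigma_v$. Also $d\mathbf K/d\Omega=\mathbf n\times\mathbf L$ and $\mathbf K(0)=0$, so $|\mathbf K|\le\Omega/\sigma_v$. Setting $\Omega=W$ proves Eq. (17).

For $WT\ll1$, the three-pulse sequence has $S_a=kT^2$ and $W=1/(2k\sigma_vT^2)$. It is already within a factor of four of this limit.

## 5. Outlook and Conclusion

Rotational washout constrains the two kinds of sensor differently. A free-atom accelerometer with population readout needs colder atoms or compensation to gain substantially. A gyroscope can gain through sequence design, up to the limit in Eq. (7).

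The results have several limits:

- **Scope.** Active compensation [2–4], confining guides [10], multipath interference, and spatially resolved detection lie outside the model.
- **Asymptotics.** Equation (7) may converge slowly, and its optimal sequences use many kicks of adjustable size. Equations (10)–(13) and (17) hold at finite parameter values.
- **Ideal pulses.** Doppler detuning, finite beams, pulse duration, and misaligned reversals are not included. Fig. 2 compares ideal sequences and does not predict the performance of an instrument.
- **Acceleration.** A constant inertial acceleration does not affect the contrast, but it shifts the phase at high rotation rates. For $n=6$ and 1 $g$, Eq. (9) bounds this shift by about $10^{-6}$ rad at 1 rad/s and 23 rad at 61 rad/s.
- **Absolute precision.** Coherent reversals are harder than a single launch. At $U=0.1$ m/s, the $n=6$ design needs about 17 two-photon recoils per reversal and has $S\approx69$ s. With $10^6$ atoms, it would resolve about $1.4\times10^{-5}$ rad/s per shot, well short of navigation grade.

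A first test would compare the $n=3$ and $n=4$ designs on a rate table. Equation (10) predicts that retiming the pulses and adding one mirror widens the contrast window about sixfold.
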